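\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\TMCP}{\mathsf{TMCP}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the singularity theorem\\ in terms of asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

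\begin{abstract}
We give a short proof of a theorem of Cavalletti and Mondino. Under the strong energy condition, a positive lower bound on the asymptotic volume expansion of the geodesics normal to a compact Cauchy hypersurface gives a sharp bound on the time separation from its past, both in the spacetime and in its synthetic past extensions.

The original argument rests on the localization of the Timelike Measure Contraction Property. Ours contracts one set towards one point, using the reverse triangle inequality, Jensen's inequality and Fatou's lemma. It allows the extension to branch and needs the curvature condition in only one time orientation. Replacing the point by a compact set gives the version for non-smooth hypersurfaces in Lorentzian length spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorems of Penrose \cite{Penrose} and Hawking \cite{Hawking} derive geodesic incompleteness from an energy condition and a bound on mean curvature. Cavalletti and Mondino \cite{CM26} recently showed that, in the cosmological case, the second assumption can be replaced by one on the growth of volume in the far future. Their conclusion persists in non-smooth extensions satisfying the synthetic strong energy condition $\TMCP^e(0,N)$. In this note we derive their theorem directly from the definition of that condition.

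We begin with the smooth setting. Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $N=n+1$, with $\Ric_g(v,v)\ge0$ for all timelike $v$. Let $V\subset M$ be a smooth, compact, spacelike Cauchy hypersurface, and let $\tau_V$ be the signed time separation from $V$. For $\alpha\in V$, follow the future unit normal geodesic $X_\alpha$ for as long as it realizes $\tau_V$, and let $h_\alpha(t)$ be the Jacobian of the normal exponential map along it. The asymptotic expansion at $\alpha$ is
\begin{equation}\label{eq:theta-intro}
\theta_\alpha:=\lim_{t\to+\infty}\frac{h_\alpha(t)}{(n+1)t^n},
\end{equation}
understood to be zero if $X_\alpha$ has finite length.

\subsubsection*{The main result}

\begin{theorem}\label{thm:main}
Let $(M,g)$ and $V$ be as above, and suppose that $\theta_\alpha\ge c>0$ for almost every $\alpha\in V$. Let $X$ be either $M$ itself or a past extension of $M$ which is a globally hyperbolic Lorentzian geodesic space and whose causally reversed structure satisfies $\TMCP^e(0,n+1)$. Then
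\[
\sup_{x\in I^-_X(V)}|\tau_V(x)|\le\left(\frac1{(n+1)c}\right)^{\frac1n}.
\]
In particular, $X$ is past timelike geodesically incomplete.
\end{theorem}

This is \cite[Theorems 1.1 and 4.2]{CM26} with two hypotheses removed: there, $X$ is timelike non-branching and satisfies $\TMCP^e(0,n+1)$ in both time orientations. The constant is the sharp one. We refer to \cite{CM26} for the equality case, which we do not treat.

The idea of the proof is the following. Fix $x\in I^-(V)$, put $s=|\tau_V(x)|$, and consider the excess
\[
D:=\tau_V+s-\tau(x,\cdot)\ \ge\ 0\qquad\text{on }I^+(V).
\]
It does not increase when one moves to the future along a normal geodesic. Nor does it increase when one moves back towards $x$ along a maximizing geodesic. Both motions therefore preserve the condition defining $\Omega=\{D\le\ve\}$. Let $A\subset V$ index the normal geodesics that enter $\Omega$. By the first motion, the volume of $\Omega$ up to time $R$ is asymptotically at least $c\,\vol(A)R^N$. By the second, this volume can be contracted into a thin layer lying over the \emph{same} set $A$. This gives
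\[
c\,\big((s+\delta)^N-s^N\big)\vol(A)\le(1+o(1))\,(\delta+\ve)\vol(A)
\qquad\text{as }\ve,\delta\to0 .
\]
The unknown factor $\vol(A)$ cancels, and $Nc\,s^{N-1}\le1$ follows.

\subsubsection*{The synthetic statement}

The same estimate, with a compact set in place of $x$ and with $\ve=0$, proves the version in which $V$ is also non-smooth \cite[Theorem 4.1]{CM26}; see Theorem \ref{thm:synthetic}. The proof of that version in \cite{CM26} uses that the rays crossing $V$ cover almost all of $I^-(V)$. We list this among the hypotheses, because the statement is false without it (Section \ref{ss:example}). Theorem \ref{thm:main} needs no such assumption.

\subsubsection*{Related literature}

The proof in \cite{CM26} combines an elementary one-dimensional inequality with the localization theorem of \cite[Section 4]{CM24}, which says that almost every ray of $\tau_V$ carries an $\MCP(0,N)$ density. The difficulty lies in that theorem. It relies on the theory of optimal maps in non-branching spaces, on the construction of cyclically monotone subsets of the transport relation, and on a regularity theory for the conditional measures. None of these enters our argument, and for Theorem \ref{thm:main} the non-smooth part of $X$ is never decomposed into rays.

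For $X=M$ there is also a short classical route, implicit in the rigidity proof of \cite{CM26}: the Raychaudhuri equation turns $\theta_\alpha\ge c$ into a mean curvature bound, and Hawking's theorem applies. To reach extensions in this way one needs a synthetic Hawking theorem \cite[Section 5]{CM24}, which is again proved by localization. So are the related results in \cite{Akdemir,Braun,BKMW}.

Several of our ingredients are known. Step 1 of Lemma \ref{lem:contraction} is the usual argument for the timelike Bishop--Gromov inequality \cite{CM24}. Steps 2 and 3, which are needed only for Theorem \ref{thm:synthetic}, adapt the approximation by Voronoi cells used in Riemannian comparison geometry \cite[Section 14.2]{Li} and in metric measure spaces \cite{BC,CH}. The function $D$ is a Lorentzian relative of the excess of Abresch and Gromoll \cite{AG}. Extracting a sharp constant by sending one set to infinity is the method of Balogh and Krist\'aly \cite{BK}. What we have not seen elsewhere is the use of a set preserved by both motions, and the resulting cancellation.

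\section{Preliminaries}

\subsection{Lorentzian geodesic spaces and synthetic Ricci lower bounds}

Throughout, $N\in(1,\infty)$ and $(X,\sfd,\mm,\ll,\le,\tau)$ is a measured, globally hyperbolic Lorentzian geodesic space in the sense of \cite{CM24}, after \cite{KS}. We use only the following properties.
\begin{itemize}
\item The metric $\sfd$ is proper and $\mm$ is a Radon measure.
\item The function $\tau\ge0$ is finite and continuous \cite[Theorem 3.28]{KS}. One has $\tau(x,y)>0$ exactly when $x\ll y$, and $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ whenever $x\le y\le z$.
\item Any two points $x\ll y$ are joined by a \emph{timelike geodesic}, that is, a continuous curve $\gamma:[0,1]\to X$ with $\tau(\gamma_t,\gamma_{t'})=(t'-t)\,\tau(\gamma_0,\gamma_1)>0$ for all $t<t'$.
\item If $K$ and $E$ are compact, so is $J^+(K)\cap J^-(E)$ \cite[Corollary 3.8]{Minguzzi}.
\end{itemize}
If $x\ll y\ll z$ and $\tau(x,z)=\tau(x,y)+\tau(y,z)$, the reverse triangle inequality shows that timelike geodesics from $x$ to $y$ and from $y$ to $z$ concatenate to a timelike geodesic. The space is \emph{forward timelike non-branching} if two timelike geodesics that agree on some interval $[0,t]$, $t>0$, are equal.

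Write $\Ent(\mu)=\int\varrho\log\varrho\,\di\mm$ for a probability measure $\mu=\varrho\,\mm$, and $\Ent(\mu)=+\infty$ if $\mu$ is not absolutely continuous. The condition $\TMCP^e(0,N)$ of \cite{CM24}, written out for the causally reversed structure, reads as follows.

\begin{definition}\label{def:TMCP}
The space $X$ satisfies the \emph{past} $\TMCP^e(0,N)$ condition if the following holds for every $x\in X$ and every compactly supported probability measure $\mu$ of finite entropy concentrated on $I^+(x)$. There is a probability measure on the timelike geodesics $\gamma$ with $\gamma_0=x$ such that the laws $\mu_\lambda$ of $\gamma_\lambda$ satisfy $\mu_1=\mu$ and
\begin{equation}\label{eq:TMCP}
\Ent(\mu_\lambda)\le\Ent(\mu)-N\log\lambda,\qquad 0<\lambda\le1 .
\end{equation}
\end{definition}

A smooth globally hyperbolic spacetime of dimension $N$ obeying the strong energy condition satisfies Definition \ref{def:TMCP} with $\mm=\vol_g$; see \cite[Theorem A.1]{CM24}, after \cite{McCann,MS}.

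\subsection{Time separation from an achronal set}

For a non-empty compact set $K$ put $f_K(z):=\max_{x\in K}\tau(x,z)$. This function is continuous, and positive exactly on $I^+(K)$. For an achronal set $V$, the signed time separation $\tau_V$ equals $\sup_{y\in V}\tau(y,\cdot)$ on $I^+(V)$, equals $-\sup_{y\in V}\tau(\cdot,y)$ on $I^-(V)$, and vanishes elsewhere. Taking suprema in the reverse triangle inequality gives, for $w\ll z$,
\begin{align}
f_K(z)&\ge f_K(w)+\tau(w,z)&&\text{if }w\in I^+(K),\label{eq:lipK}\\
\tau_V(z)&\ge\tau_V(w)+\tau(w,z)&&\text{if }w\in I^+(V).\label{eq:lipV}
\end{align}
Following \cite{CM26}, we say that $V$ has \emph{empty global edge} if every timelike geodesic from $I^-(V)$ to $I^+(V)$ meets $V$. Cutting such a geodesic where it meets $V$, one gets
\begin{equation}\label{eq:cross}
\tau(x,z)\le\tau_V(z)-\tau_V(x)\qquad\text{for all }x\in I^-(V),\ z\in I^+(V).
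\end{equation}

\subsection{Rays and their asymptotic expansion}

The next definition records the data needed to state the hypothesis $\theta_\alpha\ge c$. It contains no curvature information, and it does not require the measures $\mm_\alpha$ to have densities. Measurability refers to completed measures.

\begin{definition}\label{def:rays}
A \emph{family of rays} of $V$ consists of a $\sigma$-finite Borel measure $\qq$ concentrated on a set $Q\subset V$, together with the following objects, depending measurably on $\alpha\in Q$:
\begin{itemize}
\item pairwise disjoint continuous curves $X_\alpha:(a_\alpha,b_\alpha)\to X$, with $-\infty\le a_\alpha\le0<b_\alpha\le+\infty$, such that $\tau_V(X_\alpha(t))=t$ and $\tau(X_\alpha(t),X_\alpha(t'))=t'-t$ for $t<t'$;
\item Radon measures $\mm_\alpha$ on $(a_\alpha,b_\alpha)$, normalized by $\lim_{\delta\downarrow0}\mm_\alpha((0,\delta])/\delta=1$.
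\end{itemize}
Denoting by $\T$ the union of the curves, we require that
\begin{equation}\label{eq:disint}
\mm(B\cap\T)=\int_Q\mm_\alpha\big(X_\alpha^{-1}(B)\big)\,\qq(\di\alpha)
\qquad\text{for every Borel set }B\subset X .
\end{equation}
We set $\theta_\alpha:=\liminf_{R\to\infty}\mm_\alpha((0,R])/R^N$ if $b_\alpha=+\infty$, and $\theta_\alpha:=0$ otherwise.
\end{definition}

If $\mm_\alpha=h_\alpha\,\di t$ with $h_\alpha$ continuous, the normalization means $h_\alpha(0)=1$. By l'H\^opital's rule, $\theta_\alpha=\lim_{t\to\infty}h_\alpha(t)/(Nt^{N-1})$ whenever this limit exists, in agreement with \eqref{eq:theta-intro} and with \cite{CM26}.

\section{Volume inequalities}

In this section $X$ satisfies the past $\TMCP^e(0,N)$ condition and $K\subset X$ is non-empty and compact. Theorem \ref{thm:main} uses only the case where $K$ is a point.

A \emph{$K$-segment} is a timelike geodesic $\gamma$ with $\gamma_0\in K$ and $\tau(\gamma_0,\gamma_1)=f_K(\gamma_1)$. By \eqref{eq:lipK}, it satisfies
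\begin{equation}\label{eq:segment}
f_K(\gamma_\lambda)=\tau(\gamma_0,\gamma_\lambda)=\lambda f_K(\gamma_1),\qquad 0<\lambda\le1 .
\end{equation}

\begin{lemma}[Contraction]\label{lem:contraction}
Let $\lambda\in(0,1)$, and let $E\subset I^+(K)$ and $B\subset X$ be Borel sets. If $\gamma_\lambda\in B$ for every $K$-segment $\gamma$ ending in $E$, then $\mm(B)\ge\lambda^N\mm(E)$.
\end{lemma}

\begin{proof}
By inner regularity, in each step we may assume that $E$ is compact and $\mm(E)>0$.

\emph{Step 1: $K$ is a point.} Apply Definition \ref{def:TMCP} to the normalized restriction of $\mm$ to $E$. The measure $\mu_\lambda$ is concentrated on $B$, so Jensen's inequality and \eqref{eq:TMCP} give
\[
-\log\mm(B)\le\Ent(\mu_\lambda)\le-\log\mm(E)-N\log\lambda .
\]

\emph{Step 2: $K=\{x_1,\dots,x_k\}$.} Partition $I^+(K)$ into Borel sets $C_i$, placing $z$ in $C_i$ when $i$ is the least index with $\tau(x_i,z)=f_K(z)$. A timelike geodesic $\gamma$ from $x_i$ to $z\in C_i$ is a $K$-segment, so $x_i$ realizes $f_K(\gamma_\lambda)$. If $x_j$ also realizes it, then
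\[
\tau(x_j,z)\ge f_K(\gamma_\lambda)+\tau(\gamma_\lambda,z)=f_K(z),
\]
and so $j\ge i$. Hence $\gamma_\lambda\in C_i$. Step 1 gives $\mm(B\cap C_i)\ge\lambda^N\mm(E\cap C_i)$, and we sum over $i$.

\emph{Step 3: $K$ is compact.} Take increasing finite sets $K_j\subset K$ with dense union. By Dini's theorem $f_{K_j}\to f_K$ uniformly on compact sets, so $E\subset I^+(K_j)$ for large $j$. For such $j$, let $B_j$ be the set of points $w$ for which some $z\in E$ satisfies
\begin{equation}\label{eq:Bj}
f_{K_j}(w)=\lambda f_{K_j}(z),\qquad\tau(w,z)=(1-\lambda)f_{K_j}(z).
\end{equation}
The $B_j$ are closed subsets of the compact set $J^+(K)\cap J^-(E)$, and $\mm(B_j)\ge\lambda^N\mm(E)$ by Step 2. Thus $\mm(\limsup_jB_j)\ge\lambda^N\mm(E)$, and it suffices to show that $\limsup_jB_j\subset B$.

If $w$ lies in infinitely many $B_j$, compactness of $E$ gives $z\in E$ satisfying \eqref{eq:Bj} with $K$ in place of $K_j$. Let $x\in K$ realize $f_K(w)$. Then
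\[
f_K(z)=\tau(x,w)+\tau(w,z)\le\tau(x,z)\le f_K(z).
\]
By concatenation, $w=\gamma_\lambda$ for a $K$-segment $\gamma$ from $x$ to $z$, so $w\in B$.
\end{proof}

\begin{lemma}[The key estimate]\label{lem:key}
Let $V$ be achronal with empty global edge, and consider a family of rays with $\theta_\alpha\ge c>0$ for $\qq$-a.e.\ $\alpha$. Let $0\le\ve<s<\infty$ and suppose that $\tau_V=-s$ on $K$. Set
\[
D:=\tau_V+s-f_K,\qquad
\Omega:=\{z\in I^+(V):D(z)\le\ve\},\qquad
A:=\{\alpha\in Q:X_\alpha\text{ meets }\Omega\}.
\]
Then, for every $\delta>0$,
\begin{equation}\label{eq:key}
c\,\big((s+\delta)^N-s^N\big)\,\qq(A)\le\mm\big(\Omega\cap\{\tau_V\le\delta+\ve\}\big).
\end{equation}
\end{lemma}

\begin{proof}
The set $\Omega$ is Borel, since $\tau_V$ is lower semicontinuous on the open set $I^+(V)$. By \eqref{eq:cross} we have $D\ge0$ on $I^+(V)$, so
\begin{equation}\label{eq:pinch}
0<\tau_V+s-\ve\le f_K\le\tau_V+s\qquad\text{on }\Omega .
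\end{equation}
We estimate the measure of $\Omega_R:=\Omega\cap\{s<f_K\le R\}$ in two ways.

\emph{Step 1: moving forward along the rays.} Suppose that $X_\alpha(t_0)\in\Omega$. From $t_0$ on, $\tau_V$ grows at unit rate along $X_\alpha$, while $f_K$ grows at least at unit rate by \eqref{eq:lipK}. Hence $X_\alpha(t)\in\Omega$ for all $t\in[t_0,b_\alpha)$. In particular, membership in $A$ can be tested at rational times, so $A$ is measurable. If $b_\alpha=+\infty$, then \eqref{eq:pinch} gives $X_\alpha(t)\in\Omega_R$ for $t_0+\ve<t\le R-s$. Therefore $\liminf_{R\to\infty}R^{-N}\mm_\alpha(X_\alpha^{-1}(\Omega_R))\ge c$ for $\qq$-a.e.\ $\alpha\in A$. By \eqref{eq:disint} and Fatou's lemma,
\begin{equation}\label{eq:lower}
\liminf_{R\to\infty}\frac{\mm(\Omega_R)}{R^N}\ge c\,\qq(A).
\end{equation}

\emph{Step 2: moving back towards $K$.} Put $\rho:=1+\delta/s$ and
\[
E_k:=\Omega\cap\{\rho^ks<f_K\le\rho^{k+1}s\},\qquad k\ge0 .
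\]
Let $k\ge1$ and $\lambda:=\rho^{-k}$, and let $\gamma$ be a $K$-segment ending at $z\in E_k$. We claim that $w:=\gamma_\lambda$ lies in $E_0$. By \eqref{eq:segment}, $f_K(w)=\tau(\gamma_0,w)\in(s,\rho s]$. The geodesic $\gamma$ meets $V$ at a point $y$, and $\tau(\gamma_0,y)\le-\tau_V(\gamma_0)=s$. So $y$ strictly precedes $w$, and $w\in I^+(V)$. Finally, \eqref{eq:segment} and \eqref{eq:lipV} give
\[
D(z)-D(w)=\tau_V(z)-\tau_V(w)-\tau(w,z)\ge0,
\]
which proves the claim.

Lemma \ref{lem:contraction} now yields $\mm(E_k)\le\rho^{kN}\mm(E_0)$. Summing over $0\le k<j$, we obtain for $R=\rho^js$
\[
\frac{\mm(\Omega_R)}{R^N}\le\frac{\mm(E_0)}{s^N(\rho^N-1)}=\frac{\mm(E_0)}{(s+\delta)^N-s^N}.
\]
By \eqref{eq:pinch}, $E_0\subset\Omega\cap\{\tau_V\le\delta+\ve\}$. Letting $j\to\infty$ and using \eqref{eq:lower} gives \eqref{eq:key}.
\end{proof}

\section{The timelike incompleteness theorem}

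We apply Lemma \ref{lem:key} twice, first in the synthetic setting and then to prove Theorem \ref{thm:main}. The two applications are independent.

\begin{theorem}[Synthetic setting]\label{thm:synthetic}
Let $X$ be forward timelike non-branching and satisfy the past $\TMCP^e(0,N)$ condition. Let $V\subset X$ be achronal with empty global edge, and consider a family of rays with $\theta_\alpha\ge c>0$ for $\qq$-a.e.\ $\alpha$. Then
\[
-a_\alpha\le T:=\left(\frac1{Nc}\right)^{\frac1{N-1}}\qquad\text{for $\qq$-a.e.\ }\alpha .
\]
If moreover $\supp\,\mm=X$ and
\begin{equation}\label{eq:cover}
\mm\big(I^-(V)\setminus\T\big)=0,
\end{equation}
then $\sup_{I^-(V)}|\tau_V|\le T$. In particular, every past-directed timelike geodesic issuing from $V$ has length at most $T$, and is thus incomplete.
\end{theorem}

\begin{proof}
Let $s>0$ be such that $\{\alpha:a_\alpha<-s\}$ has positive measure. We show that $s\le T$. By the theorems of Lusin and Egorov, this set contains a compact set $A_0$, with $0<\qq(A_0)<\infty$, on which $b_\alpha=+\infty$, the map $\alpha\mapsto X_\alpha(-s)$ is continuous, and $j\,\mm_\alpha((0,1/j])\to1$ uniformly as $j\to\infty$.

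Apply Lemma \ref{lem:key} with $K:=\{X_\alpha(-s):\alpha\in A_0\}$ and $\ve=0$. We claim that
\begin{equation}\label{eq:Omega}
\Omega=\{X_\alpha(t):\alpha\in A_0,\ t>0\}.
\end{equation}
The inclusion $\supset$ holds because $f_K(X_\alpha(t))\ge t+s$ for $\alpha\in A_0$. Conversely, let $z\in\Omega$ and $t:=\tau_V(z)$. Then $\tau(x,z)=t+s$ for some $x=X_\alpha(-s)$ with $\alpha\in A_0$. Pick $x':=X_\alpha(-s')$ with $a_\alpha<-s'<-s$. By \eqref{eq:cross},
\[
\tau(x',z)\le t+s'=\tau(x',x)+\tau(x,z).
\]
So the arc of $X_\alpha$ from $x'$ to $x$ continues to a timelike geodesic of length $t+s'$ ending at $z$. By non-branching this geodesic is $X_\alpha|_{[-s',t]}$. Hence $z=X_\alpha(t)$, which proves \eqref{eq:Omega}.

Thus $A=A_0$, and \eqref{eq:key} becomes
\[
c\,\big((s+\delta)^N-s^N\big)\,\qq(A_0)\le\int_{A_0}\mm_\alpha((0,\delta])\,\qq(\di\alpha).
\]
Dividing by $\delta\,\qq(A_0)$ and letting $\delta=1/j\to0$ gives $Nc\,s^{N-1}\le1$, that is, $s\le T$.

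By \eqref{eq:disint} and \eqref{eq:cover}, the open set $\{\tau_V<-T\}=\bigcup_{y\in V}\{\tau(\cdot,y)>T\}$ is then $\mm$-negligible. It is empty because $\supp\,\mm=X$. Finally, a causal curve from $x\in I^-(V)$ to $V$ has length at most $|\tau_V(x)|\le T$.
\end{proof}

\begin{remark}
To obtain \cite[Theorem 4.1]{CM26}, take the family of rays that cross $V$, denoted there by $(Q^-,\bar\qq,h_\alpha\mathcal L^1)$, in terms of which that theorem is stated. Full support of $\mm$ is a standing assumption there, and \eqref{eq:cover} is asserted in the second paragraph of the proof. Once the rays are given, we need neither the finite area nor the timelike completeness of $V$.
\end{remark}

We turn to Theorem \ref{thm:main}. As in \cite{CM26}, a past extension $X$ contains an isomorphic copy of $M$ and satisfies $I^+_X(V)=I^+_M(V)$. Of the embedding we use only that $M$ is a topological subspace of $X$, and that $\tau$ and $\mm$ agree on $V\cup I^+(V)$ with the time separation and the volume measure of $g$.

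\begin{proof}[Proof of Theorem \ref{thm:main}]
In both cases $X$ satisfies the past $\TMCP^e(0,N)$ condition with $N=n+1$, and $V$ is achronal in $X$. To see that $V$ has empty global edge, let $\gamma$ be a timelike geodesic from $I^-_X(V)$ to $z\in I^+(V)$. It lies in $I^+(V)$ exactly on an interval $(t_0,1]$. On that interval it stays in the compact set $J^+_M(V)\cap J^-_M(z)$. Hence $\gamma_{t_0}\in J^+_M(V)\setminus I^+_M(V)=V$.

The future normal geodesics, up to their cut times, parametrize $I^+(V)$ outside the negligible cut locus (see e.g.\ \cite{TG}). By the change of variables formula they form a family of rays with $\qq=\vol_{g_V}$, $a_\alpha=0$ and $\mm_\alpha=h_\alpha\,\di t$. The Jacobian is smooth near the compact set $V\times\{0\}$ and equals $1$ there, so
\[
\omega(r):=\sup\{h_\alpha(t):\alpha\in V,\ 0<t<\min(r,b_\alpha)\}\longrightarrow1\qquad\text{as }r\downarrow0 .
\]

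Fix $x\in I^-_X(V)$ and choose $y\in V$ with $\tau(x,y)=s:=|\tau_V(x)|$. Apply Lemma \ref{lem:key} with $K=\{x\}$ and $0<\ve<s$. On $I^+(V)$, the excess $D$ coincides with the continuous function $f_V+s-\tau(x,\cdot)$, which vanishes at $y\in\overline{I^+(V)}$. So $\Omega$ contains a non-empty open subset of $M$, and $0<\qq(A)<\infty$. Up to a negligible set, $\Omega$ is covered by the rays indexed by $A$. Therefore \eqref{eq:key} and \eqref{eq:disint} give
\[
c\,\big((s+\delta)^N-s^N\big)\,\qq(A)\le(\delta+\ve)\,\omega(\delta+\ve)\,\qq(A).
\]
Cancel $\qq(A)$, take $\ve=\delta^2$, divide by $\delta$ and let $\delta\downarrow0$. The result is $(n+1)c\,s^n\le1$, which is the asserted bound. It also bounds the length of every past-directed timelike geodesic issuing from $V$, so these geodesics are incomplete.
\end{proof}

\subsection{Necessity of the covering assumption}\label{ss:example}

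For non-smooth $V$, condition \eqref{eq:cover} cannot be dropped, even under all the hypotheses listed in \cite[Theorem 4.1]{CM26}. Take $N=2$ and
\[
X=(0,\infty)\times(\R/4\mathbb Z),\qquad g=-\di r^2+r^2\di\phi^2,\qquad
V=\big\{r=e^{(1-|\phi|)_+},\ |\phi|\le2\big\}.
\]
This spacetime is smooth, flat and globally hyperbolic, so it is timelike non-branching and satisfies $\TMCP^e(0,2)$ in both time orientations. In the conformal coordinates $(\log r,\phi)$, the set $V$ is a compact $1$-Lipschitz graph. It is therefore achronal and timelike complete, with empty global edge. Since $\tau_V\ge r-e^{(1-|\phi|)_+}$ on $I^+(V)$, the layer $\{0<\tau_V<\ve\}$ has volume $O(\ve)$, so $V$ has finite future Minkowski content.

The set $V$ consists of the arc $\{r=1,\ |\phi|>1\}$ and of two closed null segments meeting at $(e,0)$. If a ray passes through $p\ll y\ll p'$ with $y\in V$, then $y$ maximizes both $\tau(p,\cdot)$ and $\tau(\cdot,p')$ over $V$. This cannot happen on a null segment. Indeed, broken causal geodesics do not maximize, so sliding $y$ to the future along the segment strictly increases the first function, and sliding it to the past strictly increases the second.

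The rays crossing $V$ are therefore radial, with $|\phi|>1$. They are future complete, because $\tau_V\le r-1$ on $I^+(V)$. On them $h_\alpha(t)=1+t$, so $\theta_\alpha=1/2$, and the choice $c=1/2$ gives $T=1$. However, $|\tau_V(r,0)|\ge e-r$ for $0<r<e$, and so $\sup_{I^-(V)}|\tau_V|\ge e>T$.

\end{document}
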